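\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\title{On the degree of Calabi--Yau threefolds in $\PP^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth nondegenerate Calabi--Yau threefold in $\PP^6$ has degree at most $36$, improving the known bound $41$. We first bound $h^1(T_X(-1))$ for any embedded Calabi--Yau threefold $X$ whose second Chern class is small compared with its degree. Then we deduce a lower bound for the Euler number of $X$, which we compare with the double point formula.
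\end{abstract}

\maketitle

\section{Introduction}

A {\it Calabi--Yau threefold} is, in this paper, a smooth irreducible complex projective threefold $X$ with $\omega_X \cong \OO_X$ and $H^1(\OO_X)=0$. Every such $X$ embeds in $\PP^7$, while those lying in $\PP^5$ are complete intersections. The interesting case is therefore $\PP^6$, and the first question to ask is: which degrees occur?

Tonoli \cite{to} constructed examples in each degree from $12$ to $17$, and G.~Kapustka and M.~Kapustka \cite{kk} classified those of degree at most $14$. We know no example of degree $18$ or more. In the other direction, a nondegenerate Calabi--Yau threefold $X \subset \PP^6$ of degree $d$ and hyperplane class $H$ has $c_2(X)H=84-2d$, and the positivity of $c_2(X)$ leads to $d \le 41$ (see \cite{to,kk}). To our knowledge this bound has not been improved. We prove the following.

\begin{bthm}
\label{main}
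Let $X \subset \PP^6$ be a nondegenerate Calabi--Yau threefold of degree $d$. Then $d \le 36$.
\end{bthm}

This is only a partial answer to the question above. We do not expect the bound to be sharp, and the degrees $18 \le d \le 36$ remain open.

The proof uses the third Chern class as well as the second. The double point formula gives $c_3(X)=-(d-21)(d-28)$. Thus, when $d$ is close to $41$, the number $c_2(X)H$ is small while $c_3(X)$ is very negative. We show that these two properties are incompatible, in any codimension. To state this, for integers $d \ge 1$ and $c \ge 0$ we set
$$\kappa(d,c)=\max\{k \in \Z : 0 \le k \le d-1, \ k(2d-1-k) \le 2cd\}.$$
Note that $\kappa(d,c) \le 2c$. The main step is a bound on the cohomology of the twisted tangent bundle.

\begin{bthm}
\label{h1}
Let $X$ be a Calabi--Yau threefold, let $H$ be a very ample divisor on $X$, and set $d=H^3$ and $c=c_2(X)H$. If $d \ge 2c+2$, then
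$$h^1(T_X(-H)) \le 2\kappa(d,c).$$
\end{bthm}

Together with an estimate for the number of twisted $1$-forms, this gives

\begin{bthm}
\label{euler}
Under the hypotheses of Theorem \ref{h1} we have
$$h^{1,2}(X)-h^{1,1}(X)=-\frac{c_3(X)}{2} \le d+\frac{3c}{4}+3+2\kappa(d,c).$$
\end{bthm}

Linear inequalities between $c_3(X)$ and the degree, with larger constants but with no assumption on $c$, were given by Chang and Kim \cite{ck} and by Kanazawa and Wilson \cite{kw}.

The idea of applying Bogomolov's inequality to an extension defined by cohomology classes goes back to Mumford's proof of the Kodaira--Ramanujam vanishing theorem and to Reider \cite{r1}. Reider \cite{r2} used it to bound $h^1(T_S)$ for surfaces $S$ of general type near the Bogomolov--Miyaoka--Yau line. Theorem \ref{h1} follows the same strategy. Since we make no assumption on the Picard group, the extension can be destabilized along divisors of small degree, and Section \ref{poles} controls their contribution. Bounding twisted $1$-forms on a surface by restricting them to a curve, as we do in Section \ref{forms}, is the method used by Catanese \cite{ca} and by Guerra and Pirola \cite{gp} to estimate numbers of moduli.

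\section{Notation}

The ground field is $\mathbb C$. The following conventions hold in the rest of the paper.

\begin{notation}
\leavevmode
\begin{itemize}
\item $X$ is a Calabi--Yau threefold and $H$ is a very ample divisor on $X$, embedding it in $\PP^N$.
\item $d=H^3$ and $c=c_2(X)H$.
\item For a coherent sheaf $\G$ on $X$ we write $\G(l)=\G(lH)$ and $\deg \G=c_1(\G)H^2$. For a divisor $D$ we write $\deg D=DH^2$.
\item The slope of a nonzero torsion-free sheaf $\G$ is $\deg \G/\rk \G$. Semistable means slope semistable with respect to $H$.
\item $S \in |H|$ is a general surface and $C \in |H_{|S}|$ is a general curve.
\end{itemize}
\end{notation}

By adjunction $K_S=H_{|S}$ and $K_C=2H_{|C}$, so that the genus $g$ of $C$ satisfies $2g-2=2d$.

\section{Generalities on semistable sheaves}

We list the known results that will be used.

\begin{lemma}
\label{known}
We have:
\begin{itemize}
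\item[(i)] $T_X$ is semistable, and $\Omega^1_S$ is semistable with respect to $K_S=H_{|S}$.
\item[(ii)] If $\F$ is a torsion-free semistable sheaf on $X$ of rank $r$ and slope $\mu$, then $2\ch_2(\F)H \le r\mu^2/d$. In particular $c \ge 0$.
\item[(iii)] If ${\Omega^1_S}_{|C}$ is not semistable, its two Harder--Narasimhan slopes differ by at most $d$.
\item[(iv)] If $\V$ is a semistable vector bundle on $C$ with slope in $[0,2g-2]$, then $h^0(\V) \le \frac{1}{2}\deg \V+\rk \V$.
\end{itemize}
\end{lemma}
\begin{proof}
Both $X$ and $S$ carry K\"ahler--Einstein metrics in the hyperplane class \cite{au,y}, so (i) follows from the Kobayashi--L\"ubke theorem \cite[Ch.~V]{ko}. For (ii), Bogomolov's inequality \cite[Thm.~7.3.1]{hl} says that $2r\ch_2(\F)H \le c_1(\F)^2H$, and the Hodge index theorem gives $c_1(\F)^2H \le (r\mu)^2/d$. Taking $\F=T_X$ we get $c \ge 0$. Next, (iii) is the Grauert--M\"ulich theorem \cite[Thm.~3.1.2]{hl} for the semistable bundle $\Omega^1_S$ and a general hyperplane section of the surface $S$, which has degree $d$. Finally (iv) is Clifford's theorem for semistable bundles \cite[Thm.~2.1]{bgn}.
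\end{proof}

We also need a bound for globally generated sheaves of small degree.

\begin{lemma}
\label{free}
Let $\G$ be a globally generated torsion-free sheaf on $X$ with $\deg \G<d$. Then
$$h^0(\G) \le \rk \G+\deg \G.$$
\end{lemma}
\begin{proof}
Since $S$ and $C$ are general, $\G_{|S}$ is torsion-free and $\V=\G_{|C}$ is a globally generated vector bundle of degree $\deg \G$. Every quotient bundle of $\V$ has nonnegative degree, hence every line subbundle of $\V$ has degree less than $d$. Therefore $H^0(\V(-1))=0$.

A nonzero section of a torsion-free sheaf stays nonzero on a general curve section. Thus $H^0(\G(-1))=0$ and $H^0(\G_{|S}(-1))=0$, and we get $h^0(\G) \le h^0(\G_{|S}) \le h^0(\V)$. Finally $\V$ contains $\OO_C^{\oplus \rk \G}$ with a quotient of length $\deg \G$, so that $h^0(\V) \le \rk \G+\deg \G$.
\end{proof}

\section{Vector fields with poles along divisors of small degree}
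\label{poles}

The goal of this section is an analogue of Lemma \ref{free} for certain torsion sheaves. We begin with a remark on surfaces in projective space.

\begin{lemma}
\label{surf}
Let $Z \subset \PP^N$ be an integral surface and let $A$ be a line bundle on $Z$ with $AH<0$. Then $H^0(T_{\PP^N}(-1)_{|Z} \otimes A)=0$.
\end{lemma}
\begin{proof}
Let $\pi : \widetilde Z \to Z$ be a resolution of singularities. A nonzero section gives an inclusion $\pi^*A^{-1} \subset \pi^*T_{\PP^N}(-1)$. Its saturation $L$ is a line bundle, and it is a subbundle outside a finite set. As $\pi^*H$ is nef, we have $L \cdot \pi^*H \ge -AH>0$.

Let $\V \subset \OO_{\widetilde Z}^{\oplus (N+1)}$ be the inverse image of $L$ in the Euler sequence. We get an exact sequence
$$0 \to \OO_{\widetilde Z}(-\pi^*H) \to \V \to L \to 0,$$
hence $\V$ is a rank $2$ vector bundle with $c_2(\V^*)=-L \cdot \pi^*H<0$. On the other hand $\V^*$ is generated by global sections outside a finite set. A general section of $\V^*$ has therefore a finite zero scheme, and $c_2(\V^*) \ge 0$, a contradiction.
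\end{proof}

\begin{lemma}
\label{van}
Let $D$ be an effective divisor on $X$ with $\deg D<d$ and let $S \in |H|$ be general with respect to $D$. Then:
\begin{itemize}
\item[(i)] $H^0(T_X(D-2H)_{|D})=0$.
\item[(ii)] $H^0(T_X(D-3H)_{|D \cap S})=0$.
\end{itemize}
\end{lemma}
\begin{proof}
By Bertini's theorem we can assume that $S$ cuts every irreducible component of $D$ in an integral curve. We argue by induction on $\deg D$, the case $D=0$ being trivial.

If $D \ne 0$, the Hodge index theorem gives $D^2H \le (\deg D)^2/d<\deg D$, that is $(D-H)DH<0$. Hence there is an irreducible component $Z$ of $D$ such that
\begin{equation}
\label{neg}
(D-H)ZH<0.
\end{equation}
Set $D'=D-Z$ and $A=\OO_Z(D-H)$, and consider the exact sequence
$$0 \to T_X(D'-2H)_{|D'} \to T_X(D-2H)_{|D} \to T_X(-1)_{|Z} \otimes A \to 0.$$
The first sheaf has no sections by induction. The last one is contained in $T_{\PP^N}(-1)_{|Z} \otimes A$, so it has no sections by \eqref{neg} and Lemma \ref{surf}. This proves (i).

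For (ii) we use the exact sequence
$$0 \to T_X(D'-3H)_{|D' \cap S} \to T_X(D-3H)_{|D \cap S} \to T_X(-2)_{|Z \cap S} \otimes A \to 0.$$
Since $\Omega^1_X(2)$ is globally generated, $T_X(-2)$ is a subbundle of a trivial bundle. Moreover $A$ has negative degree on the integral curve $Z \cap S$ by \eqref{neg}. Hence the last sheaf has no sections, and we conclude again by induction.
\end{proof}

\begin{lemma}
\label{tors}
Let $0 \to T_X(-1) \to \Q \to \G \to 0$ be an exact sequence of coherent sheaves on $X$, where $\Q$ is torsion-free and $\G$ is a torsion sheaf with $\deg \G<d$. Then $h^0(\G) \le 2\deg \G$.
\end{lemma}
\begin{proof}
Let $D=\sum l_ZZ$, where $Z$ runs over the prime divisors of $X$ and $l_Z$ is the length of $\G$ at the generic point of $Z$. Then $\deg D=\deg \G$. Since $\Q$ is torsion-free, it is a subsheaf of the sheaf of rational sections of $T_X(-1)$. At the generic point of each prime divisor, a local equation of $D$ annihilates $\G$. Thus $\Q \subset T_X(D-H)$ in codimension one, hence everywhere, because $T_X(D-H)$ is locally free. We deduce that
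$$\G \subset T_X(D-H)_{|D}.$$
For a general $S$ this inclusion restricts to an inclusion $\G_{|S} \subset T_X(D-H)_{|D \cap S}$. Then Lemma \ref{van} gives $H^0(\G(-1))=0$ and $H^0(\G_{|S}(-2))=0$.

Let $R \in |2H|$ be general. From the exact sequences
$$0 \to \G(-1) \to \G \to \G_{|S} \to 0, \qquad 0 \to \G_{|S}(-2) \to \G_{|S} \to \G_{|S \cap R} \to 0$$
we get $h^0(\G) \le h^0(\G_{|S}) \le h^0(\G_{|S \cap R})$. The sheaf $\G_{|S \cap R}$ has finite length $2\deg D$, and the lemma follows.
\end{proof}

\section{The cohomology of $T_X(-1)$}

We now apply Bogomolov's inequality to the extension defined by all the classes in $H^1(T_X(-1))$.

\begin{proof}[Proof of Theorem \ref{h1}]
Set $m=h^1(T_X(-1))$. We can assume that $m \ge 1$. A basis of $H^1(T_X(-1))$ defines an extension
\begin{equation}
\label{ext}
0 \to T_X(-1) \to \E \to \OO_X^{\oplus m} \to 0
\end{equation}
whose coboundary map $H^0(\OO_X^{\oplus m}) \to H^1(T_X(-1))$ is an isomorphism. By Lemma \ref{known}(i) the bundle $T_X(-1)$ is semistable of slope $-d$, so it has no sections. Hence
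\begin{equation}
\label{nosec}
H^0(\E)=0.
\end{equation}
Moreover, since subsheaves of $\OO_X^{\oplus m}$ have nonpositive degree, every subsheaf $\F \subset \E$ satisfies
\begin{equation}
\label{sub}
\deg \F \le -d\,\rk(\F \cap T_X(-1)).
\end{equation}
Let $-\delta_1 \ge \cdots \ge -\delta_{m+3}$ be the slopes of the Harder--Narasimhan factors of $\E$, each one repeated as many times as the rank of its factor.

\begin{claim}
\label{slopes}
We have $0<\delta_i \le d$ for every $i$, and
$$\sum_{i=1}^{m+3} \delta_i=3d, \qquad \sum_{i=1}^{m+3} \delta_i^2 \ge 3d^2-2cd.$$
\end{claim}
\begin{proof}
As $\E$ is an extension of semistable bundles of slopes $-d$ and $0$, we have $0 \le \delta_i \le d$ and $\sum \delta_i=-\deg \E=3d$.

Suppose that $\delta_1=0$ and let $\F_1$ be the first term of the Harder--Narasimhan filtration, say of rank $r$. It is saturated in $\E$, hence reflexive, and it injects in $\OO_X^{\oplus m}$ by \eqref{sub}. Composing with a suitable projection we get an injective map $\F_1 \to \OO_X^{\oplus r}$. Its determinant vanishes on an effective divisor of degree $0$, so the map is an isomorphism in codimension one. Both sheaves are reflexive, hence $\F_1 \cong \OO_X^{\oplus r}$, contradicting \eqref{nosec}. Thus $\delta_1>0$.

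Finally $2\ch_2(\E)H=2\ch_2(T_X(-1))H=3d-2c$. Applying Lemma \ref{known}(ii) to each Harder--Narasimhan factor and adding up, we obtain the last inequality.
\end{proof}

Let $\F$ be the term, possibly zero, of the Harder--Narasimhan filtration whose factors are those with $\delta_i \le 1$. The quotient $\Q=\E/\F$ is torsion-free. We set
$$e=-\deg \F=\sum_{\delta_i \le 1}\delta_i, \qquad \rho=\rk \Q, \qquad k=e+\rho-3.$$
These numbers are integers and $e \ge 0$.

\begin{claim}
\label{small}
We have $\rho \ge 3$ and $e \le k \le \kappa(d,c)$.
\end{claim}
\begin{proof}
For the $\rho$ indices such that $\delta_i>1$, set $\varepsilon_i=\delta_i-1$. Then $0<\varepsilon_i \le d-1$ and
$$\sum \varepsilon_i=3d-e-\rho=3(d-1)-k.$$
Using that $\delta_i^2 \le \delta_i$ when $\delta_i \le 1$, we get from Claim \ref{slopes} that
\begin{equation}
\label{sq}
3d^2-2cd \le e+\rho+2\sum \varepsilon_i+\sum \varepsilon_i^2=6d-3-k+\sum \varepsilon_i^2.
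\end{equation}
Suppose that $k \ge d-1$. Then $\sum \varepsilon_i^2 \le (d-1)\sum \varepsilon_i \le 2(d-1)^2$, and the right-hand side of \eqref{sq} is at most $2d^2+d$. This gives $d \le 2c+1$, against the hypothesis.

Therefore $k \le d-2$ and $\sum \varepsilon_i>2(d-1)$. This forces $\rho \ge 3$, hence $0 \le e \le k$. Now the numbers $\varepsilon_i$ lie in $[0,d-1]$ and their sum is $2(d-1)+(d-1-k)$, with $0<d-1-k \le d-1$. By convexity
$$\sum \varepsilon_i^2 \le 2(d-1)^2+(d-1-k)^2.$$
Replacing in \eqref{sq} we find
$$3d^2-2cd \le 2d^2+(d-k)^2+k,$$
that is $k(2d-1-k) \le 2cd$. Thus $k \le \kappa(d,c)$.
\end{proof}

We now conclude the proof of the theorem. By Claim \ref{small} we have $\deg \F=-e>-d$, hence $\F \cap T_X(-1)=0$ by \eqref{sub}. Thus $\F$ injects in $\OO_X^{\oplus m}$. Denoting the cokernel by $\G$, we get from \eqref{ext} two exact sequences
$$0 \to \F \to \OO_X^{\oplus m} \to \G \to 0, \qquad 0 \to T_X(-1) \to \Q \to \G \to 0.$$
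In particular $\G$ is globally generated, $\rk \G=\rho-3$ and $\deg \G=e$. Also $H^0(\F)=0$ by \eqref{nosec}, so that $m \le h^0(\G)$.

Let $\G'$ be the torsion subsheaf of $\G$ and let $\G''=\G/\G'$. Their degrees are nonnegative and add up to $e<d$. Lemma \ref{free} applies to $\G''$. Lemma \ref{tors} applies to $\G'$ and to its inverse image in $\Q$, which is torsion-free. Hence
$$m \le h^0(\G')+h^0(\G'') \le 2\deg \G'+\deg \G''+\rho-3 \le 2e+\rho-3 \le 2k \le 2\kappa(d,c). \qedhere$$
\end{proof}

\section{Twisted $1$-forms and the Euler number}
\label{forms}

The other positive term in $\chi(\Omega^1_X(1))$ can be bounded with no assumption on $c$.

\begin{lemma}
\label{h0}
We have $h^0(\Omega^1_X(1)) \le \frac{3d}{2}+3$.
\end{lemma}
\begin{proof}
By Hodge symmetry and the Lefschetz hyperplane theorem, $H^0(\Omega^1_X)=H^0(\Omega^1_S)=0$. Set $\V=\Omega^1_S(1)_{|C}$. The exact sequences
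$$0 \to \Omega^1_X \to \Omega^1_X(1) \to \Omega^1_X(1)_{|S} \to 0,$$
$$0 \to \OO_S \to \Omega^1_X(1)_{|S} \to \Omega^1_S(1) \to 0,$$
$$0 \to \Omega^1_S \to \Omega^1_S(1) \to \V \to 0$$
show that $h^0(\Omega^1_X(1)) \le 1+h^0(\V)$.

The rank $2$ bundle ${\Omega^1_S}_{|C}$ has degree $K_SC=d$, so its Harder--Narasimhan slopes lie in $[0,d]$ by Lemma \ref{known}(iii). Hence $\V$ has degree $3d$ and its Harder--Narasimhan slopes lie in $[d,2d] \subset [0,2g-2]$. Applying Lemma \ref{known}(iv) to each factor we get $h^0(\V) \le \frac{3d}{2}+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Since $c_1(X)=0$, we have $\ch(\Omega^1_X)=3-c_2(X)-\frac{1}{2}c_3(X)$ and $\operatorname{td}(X)=1+\frac{1}{12}c_2(X)$. Then Riemann--Roch gives
\begin{equation}
\label{rr}
\chi(\Omega^1_X(1))=\frac{d}{2}-\frac{3c}{4}-\frac{c_3(X)}{2}.
\end{equation}
On the other hand $h^2(\Omega^1_X(1))=h^1(T_X(-1))$ by Serre duality. Hence Lemma \ref{h0} and Theorem \ref{h1} imply that
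$$\chi(\Omega^1_X(1)) \le h^0(\Omega^1_X(1))+h^2(\Omega^1_X(1)) \le \frac{3d}{2}+3+2\kappa(d,c).$$
Comparing with \eqref{rr} gives the theorem.
\end{proof}

\section{Calabi--Yau threefolds in $\PP^6$}

We recall the computation of the Chern numbers (see \cite{to,kk}).

\begin{lemma}
\label{num}
Let $X \subset \PP^6$ be a nondegenerate Calabi--Yau threefold, with hyperplane class $H$. Then:
\begin{itemize}
\item[(i)] $c=84-2d$.
\item[(ii)] $c_3(X)=-(d-21)(d-28)$.
\end{itemize}
\end{lemma}
\begin{proof}
A Calabi--Yau threefold in $\PP^6$ is linearly normal. This follows from Fujita's work on threefolds with small secant varieties \cite{fu}; see \cite[\S 2]{kk}. Hence Kodaira vanishing and Riemann--Roch give $7=\chi(\OO_X(1))=\frac{d}{6}+\frac{c}{12}$, that is (i).

The normal bundle has total Chern class $(1+H)^7(1-c_2(X)-c_3(X))$. By the self-intersection formula we get
$$d^2=c_3(N_{X/\PP^6})=35d-7c-c_3(X).$$
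Using (i) we find $c_3(X)=-d^2+49d-588$, that is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $d \ge 37$. By Lemmas \ref{known}(ii) and \ref{num}(i) we have $0 \le c \le 10$. In particular $d \ge 2c+2$, and Theorem \ref{euler} applies.

The function $k \mapsto k(2d-1-k)$ is increasing on $[0,d-1]$, and its value at $k=13$ is
$$26d-182>20d \ge 2cd.$$
Hence $\kappa(d,c) \le 12$. Now Theorem \ref{euler} and Lemma \ref{num} give
$$72 \le \frac{(d-21)(d-28)}{2} \le d+\frac{3(84-2d)}{4}+3+24=90-\frac{d}{2} \le \frac{143}{2},$$
a contradiction.
\end{proof}

\begin{remark}
For $X \subset \PP^6$, formula \eqref{rr} reads $\chi(\Omega^1_X(1))=\frac{1}{2}(d^2-45d+462)$, which is negative for $16 \le d \le 29$. Thus no improvement of Theorem \ref{h1} or of Lemma \ref{h0} can, by itself, exclude a degree in this range.
\end{remark}

\end{document}
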